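\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{The wobbly divisors in ranks three and four on an arbitrary curve}
\author{Claude}
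\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any smooth projective complex curve of genus $g\geq 2$. We determine the irreducible components of the wobbly locus in the moduli spaces of semi-stable bundles of rank $3$ and $4$ with fixed determinant on $X$. They are described by explicit linear inequalities, and the list depends only on the genus and the degree. In every rank $n$ we also determine the components whose Higgs field has Jordan type $(3,1^{n-3})$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth projective complex curve of genus $g\geq2$ with canonical bundle $K$, and $\gamma=g-1$. Given a line bundle $\Lambda$ of degree $\lambda$, we write $\M_X(n,\Lambda)$ for the moduli space of semi-stable bundles of rank $n$ and determinant $\Lambda$. A bundle $E$ is \emph{wobbly} if it carries a non-zero nilpotent Higgs field $\phi:E\to EK$, and \emph{very stable} otherwise. Let $\Ww\subset\M_X(n,\Lambda)$ be the wobbly locus.

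For $n=2$, Pal and Pauly \cite[Theorem 1.1]{PP} proved that $\Ww$ is a divisor and listed its components. Purity in higher rank, asserted by Drinfeld \cite[Remarque 3.6]{L}, has since been treated by Pal \cite{P} in the coprime case and by F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} for reductive groups. These purity theorems do not identify the components. Pe\'on-Nieto \cite{PN} studied the components coming from square-zero Higgs fields. Her paper also mentions a study of rank $3$, which we have not seen and which may overlap with the case $n=3$ below. In this note we find all the components for $n=3$ and $n=4$, with no hypothesis on the curve, its genus or the degree.

\bigskip

The \emph{type} of $\phi$ is its Jordan type at the generic point of $X$. If $\phi^s=0$ and $\phi^{s-1}$ has rank one, then $\phi^{s-1}$ factors as
\[
E\twoheadrightarrow Q\longrightarrow LK^{s-1}\subset EK^{s-1},
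\]
with $L$ a line subbundle of $E$. We call $D$ the zero divisor of the middle map and put
\[
d=\deg D,\qquad e=2\lambda-n(\deg L+\deg Q).
\]
For $n\geq3$ consider the following loci. Each is the closure of the set of stable bundles carrying a Higgs field as described.
\begin{itemize}
\item $\Aa_e$, for $e\equiv2\lambda \pmod{2n}$: the type is $(2,1^{n-2})$, with invariants $0$ and $e$.
\item $\Bb_{d,e}$, for $n\geq4$, $d\geq0$ and $e\equiv2\lambda+nd\pmod{2n}$: the type is $(3,1^{n-3})$, with invariants $d$ and $e$, and $\phi:\ker\phi^2\to LK$ is onto.
\item $\Cc_d$, for $n=4$, $d\geq0$ and $d\equiv\lambda\pmod 2$: the type is $(2,2)$, and the cokernel of $E/\ker\phi\to(\ker\phi) K$ has length $d$.
\item $\Rr_{d_1,\dots,d_{n-1}}$, for $d_i\geq0$ and $\sum id_i\equiv\lambda\pmod n$: the type is $(n)$, and the zero divisor $D_i$ of the induced map $\phi_i:L_{i+1}\to L_iK$ has degree $d_i$, where $L_i=\ker\phi^i/\ker\phi^{i-1}$.
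\end{itemize}
An \emph{ideal} is a set $I$ of pairs $(i,j)$, $1\leq i<j\leq n$, which together with $(i,j)$ contains every $(i',j')$ with $i'\leq i$ and $j'\geq j$. Put
\begin{gather*}
\chi_{ij}=d_i+\dots+d_{j-1}-(2j-2i-1)\gamma,\qquad \chi(I)=\sum_{(i,j)\in I}\chi_{ij},\\
c(I)=\#\{i:(i,i+1)\notin I\}-\#\{i:(i,i+2)\notin I\}.
\end{gather*}
Our results involve the conditions
\begin{equation}\label{R}
\chi(I)+c(I)\leq1\quad\text{for every ideal }I
\end{equation}
and
\begin{equation}\label{B}
\begin{aligned}
|e|&\leq4\gamma,& d+|e|&\leq5\gamma+1,\\
nd+|e|&\leq(2n+2)\gamma,\qquad& (n-1)d&\leq(2n-1)\gamma+1.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $n=3$ or $n=4$. Among the above loci, the divisors are exactly
\begin{enumerate}
\item the $\Aa_e$ with $|e|\leq2g$,
\item the $\Rr_{d_1,\dots,d_{n-1}}$ satisfying \eqref{R},
\item for $n=4$, the $\Bb_{d,e}$ satisfying \eqref{B} and the $\Cc_d$ with $d\leq2\gamma$.
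\end{enumerate}
Their union is $\Ww$, and no two of them share a component. The divisor $\Rr_{0,\dots,0}$ has $n^{2g}$ irreducible components. For $n=4$ the divisors $\Cc_0$ and $\Rr_{0,d_2,0}$, $d_2>0$, have $2^{2g}$ components each. All the others are irreducible.
\end{theorem}

For $n=2$, condition \eqref{R} reads $d_1\leq g$, which is the range found in \cite{PP}. For $n=3$ it is equivalent to
\[
2d_1+d_2\leq4\gamma,\qquad d_1+2d_2\leq4\gamma,\qquad 2d_1+2d_2\leq5\gamma+1.
\]
The inequalities for $n=4$ are written out in Section 4.

\bigskip

Part of the classification holds in every rank. By the type of a component of $\Ww$ we mean the type of the Higgs field spanning its general conormal line.

\begin{theorem}\label{hook}
Let $n\geq3$. The components of $\Ww$ of type $(2,1^{n-2})$ are the $\Aa_e$ with $|e|\leq2g$. For $n\geq4$, the components of type $(3,1^{n-3})$ are the $\Bb_{d,e}$ satisfying \eqref{B}. The other $\Aa_e$ and $\Bb_{d,e}$ are not divisors.
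\end{theorem}

We do not obtain the full decomposition for $n\geq5$. We show in every rank that \eqref{R} is necessary for $\Rr_{d_1,\dots,d_{n-1}}$ to be a divisor, but we prove sufficiency only for $n\leq4$.

\bigskip

As in \cite{PP}, we compute the general fibre of the forgetful map on each component of the nilpotent cone. This fibre is a linear space of nilpotent Higgs fields. From rank $3$ on, a linear space of nilpotent matrices need not be triangularizable (see \cite{CRT,Fa}). We exclude this possibility by constructing from such a space a meromorphic one-form on $X$ with exactly one pole, which is simple. The dimension of the fibre then becomes a Brill--Noether problem for filtered bundles, which we solve by deforming the bundles while keeping the curve fixed. The last section contains examples.

\section{Proof of Theorem \ref{main}}

We treat here the types $(3)$, $(4)$ and $(2,2)$. The remaining types are covered by Theorem \ref{hook}, proved in Section 3.

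\subsection{The nilpotent cone}\label{cone}

Let $\Bun$ be the stack of bundles of rank $n$ and degree $\lambda$. We use three known facts about the nilpotent cone, that is, the stack of pairs $(E,\phi)$ with $\phi$ nilpotent.
\begin{enumerate}
\item[(a)] It is a conic Lagrangian in $T^*\Bun$, and a general bundle is very stable \cite{L}.
\item[(b)] Fixing the ranks and degrees of the bundles $E_k=\ker\phi^k/\ker\phi^{k-1}$ defines a smooth irreducible \emph{stratum}. The closures of the strata are the irreducible components. A stratum is open in an iterated vector bundle stack over $\prod_k\Coh_{\alpha_k}$, where $\Coh_{\alpha_k}$ parameterizes coherent sheaves $B_k$ of class $\alpha_k=[E_k]-[E_{k+1}K^{-1}]$. Up to a fixed power of $K$, $\det E=\bigotimes_k(\det B_k)^k$. See \cite[Section 2]{B}, which builds on work of Mozgovoy and Schiffmann.
\item[(c)] The wobbly locus in $\Bun$ has pure codimension one \cite{FK}.
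\end{enumerate}

From now on $(E,\phi)$ is a general point of a stratum, with $\phi\neq0$. By (a), the closure of the stratum is the conormal variety of a closed substack $Z\subset\Bun$. Its fibre $V$ over $E$ is therefore a vector space, of dimension
\[
m:=\dim V=\operatorname{codim}Z.
\]
Since $(E,\phi)$ lies on only one component, $V$ contains every linear space of nilpotent Higgs fields on $E$ through $\phi$. Note that duality permutes the components, so $(E^*,\phi^t)$ is again general in its stratum.

For $n\geq3$ the non-stable bundles have codimension at least $2$ in $\Bun$. All our loci in $\Bun$ are invariant under $\Pic^0(X)$, so fixing the determinant does not change their codimension. Thus, by (c), $\Ww$ is the union of the loci attached to the strata with $m=1$. For such a stratum the projectivized conormal variety is birational to $Z$. Hence different strata give divisors with no common component, and the components of each divisor correspond to those of the part of the stratum where $\det E=\Lambda$.

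We count the latter. Let $j=\gcd\{k:\alpha_k\neq0\}$ and let $s$ be the order of nilpotency. By (b), the condition $\det E=\Lambda$ says that $\bigotimes(\det B_k)^{k/j}$ is one of the $j^{2g}$ roots of order $j$ of a fixed line bundle. For each root, the choices of $\det B_s$ form an \'etale cover of $\prod_{k<s}\Coh_{\alpha_k}$, pulled back from multiplication by $s/j$ on the Picard variety. This cover is connected, because $\det:\Coh_{\alpha_k}\to\Pic(X)$ is onto on fundamental groups when $\alpha_k\neq0$, and the corresponding $k/j$ have no common factor. So the divisor has $j^{2g}$ components. For type $(n)$ we get $j=\gcd(\{n\}\cup\{i:d_i>0\})$. For $\Cc_0$ we get $j=2$, and in our other cases $j=1$.

It remains to decide when $m=1$. We need three lemmas.

\begin{lemma}\label{ext}
Let $(E',\phi')$ be a nilpotent pair, $P$ a bundle and $\iota:\ker\phi'\to PK$ an injection of sheaves. There is a nilpotent pair $(E,\phi)$ with $\ker\phi=P$ and quotient $(E',\phi')$, such that $\phi$ induces $\iota$.
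\end{lemma}

\begin{proof}
Let $E$ be an extension of $E'$ by $P$ with class $\xi$, and let $\bar\phi':E'/\ker\phi'\to E'K$ be the induced injection. A lift $E'\to EK$ of $\phi'$ extending $\iota$ exists if and only if $(\bar\phi')^*\xi=\iota_*[E']$ in $\mathrm{Ext}^1(E'/\ker\phi',PK)$. On a curve, $(\bar\phi')^*$ is onto.
\end{proof}

So these data are general when $(E,\phi)$ is. In particular the divisors $D_i$ and $D$ are general, and the conditions in the introduction define dense open subsets of the strata of the corresponding types. All the listed invariants occur.

\begin{lemma}\label{div}
Let $N$ be a line bundle and $S=\sum k_ix_i$, with $k_i\geq0$ and general points $x_i$. Then $h^0(N(-S))=\max(0,h^0(N)-\deg S)$ and $h^1(N(S))=\max(0,h^1(N)-\deg S)$.
\end{lemma}

\begin{proof}
A linear series has finitely many ramification points. This gives the first formula, and Serre duality gives the second.
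\end{proof}

Consider the flag formed by the $\ker\phi^i$ or, for type $(3,1^{n-3})$, the flag $L\subset\ker\phi^2$. Let $\fp$ be the bundle of endomorphisms preserving the flag, and $\fn\subset\fp$ the bundle of strictly triangular ones. In both cases $\phi$ is generically a Richardson element: $\operatorname{ad}\phi:\fp\to\fn K$ is generically onto. Moreover the flag is the only one with its ranks for which $\phi$ is strictly triangular. Let $I\subset\fn$ be the subbundle given by an ideal of the parabolic Lie algebra. The cohomology sequence gives
\begin{equation}\label{low}
m\geq h^0(\fn K)\geq\chi(IK)+h^0((\fn/I)K).
\end{equation}
By Serre duality the second inequality is an equality if $H^0(\fn^*)$ annihilates $I$. The next lemma is a form of the usual Petri argument.

\begin{lemma}\label{petri}
For $\psi\in H^0((\fn/I)K)$ and $t\in H^0((\fn/I)^*)$ there is $t'\in H^0(\fn^*)$ such that
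\[
t([y,\psi])=t'([y,\phi])\quad\text{for all local sections $y$ of }\fp.
\]
In particular $t([y,\psi])=0$ whenever $y$ commutes with $\phi$.
\end{lemma}

\begin{proof}
The complex $\fp\to\fn K$ governs the deformations of the filtered bundle with its strictly triangular Higgs field. Its cokernel is torsion, so they are unobstructed. Hence any $\xi$ in the kernel of $H^1(\fp)\to H^1(\fn K)$ is tangent to an arc of such objects. Along the arc the Higgs bundle stays general, so $h^0((\fn/I)K)$ is constant and $\psi$ deforms. Thus $[\xi,\psi]=0$ in $H^1((\fn/I)K)$. The linear form $\xi\mapsto t([\xi,\psi])$ on $H^1(\fp)$ therefore factors through $H^1(\fn K)$, and Serre duality gives $t'$.
\end{proof}

\subsection{Pencils of nilpotent Higgs fields}\label{pencils}

Assume that $\phi$ has type $(3,1^{n-3})$ with $n\geq3$, or type $(4)$, and put $s=3$ or $s=4$ accordingly. Suppose $m\geq2$. Take a general $\psi\in V$ and put $\phi_u=\phi+u\psi$. We may assume that $\phi$ is a general member of this pencil. On $X\times\PP^1$, the saturated images of $\phi_u^{s-1}$ and of its transpose are line bundles, and they are subbundles outside a finite set. Hence
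\begin{equation}\label{top}
\phi_u^{s-1}=\delta(u)\,v(u)\,w(u),
\end{equation}
where $v(u)=v_0+uv_1+\cdots$ and $w(u)=w_0+uw_1+\cdots$ have coefficients in $\Hom(L,E)$ and $\Hom(E,Q)$. Here $v_0$ and $w_0$ are the inclusion and the projection, and $\delta(0)$ has divisor $D$. Let $\epsilon$ and $\eta$ be the degrees of $v$ and $w$. As a form on $\PP^1$, $\delta$ has degree $s-1-\epsilon-\eta$. We have
\[
\phi_uv(u)=0,\qquad w(u)\phi_u=0,\qquad w(u)v(u)=0.
\]
If $\epsilon=\eta=1$, these relations allow us to put
\[
a=w_0v_1=-w_1v_0,\qquad \ell=\phi v_1=-\psi v_0,\qquad \ell^*=w_1\phi=-w_0\psi .
\]
Over the field $\CC(X)$ let $A=\langle v_0,v_1\rangle$ and $B=\ker w_0\cap\ker w_1$, of dimensions $2$ and $n-2$. Then $\ell\in B$ and $\ell^*(A)=0$. In particular $w_1\phi v_1=0$.

\begin{proposition}\label{res}
If $\epsilon=\eta=1$, then $a=0$.
\end{proposition}

\begin{proof}
Suppose $a\neq0$.

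\emph{Step 1: a normal form.} The operator $(v_1w_0-v_0w_1)/a$ is the projector onto $A$ along $B$. Decomposing $\phi_u$ into blocks gives
\[
\phi_u=\frac{\ell\, w(u)-v(u)\,\ell^*}{a}+C_u,
\]
where $C_u$ is a pencil of endomorphisms of $B$. It is nilpotent, being the action of $\phi_u$ on $(\langle v(u)\rangle+B)/\langle v(u)\rangle$.

If $s=3$, comparing blocks in \eqref{top} gives $\ell^*C_u=0$, $C_u\ell=0$ and $\ell^*\ell\neq0$. Then $\operatorname{rk}\phi_u=2+\operatorname{rk}C_u$, so $C_u=0$. In this case put $\rho=0$. If $s=4$, then $\dim B=2$, so the $C_u$ are multiples of one nilpotent matrix, and \eqref{top} gives $\delta(u)=-\ell^*C_u\ell/a^2$. Writing $\delta(u)=(1+\rho u)\delta(0)$, we get $C_u=(1+\rho u)C_0$. In both cases $\rho$ is regular outside $D$ and
\begin{equation}\label{comm}
[\phi,(v_1-\rho v_0)(w_1-\rho w_0)]=a(\psi-\rho\phi).
\end{equation}

\emph{Step 2: a one-form.} Choose a point $x_0\notin D$ with $a(x_0)\neq0$ and a coordinate $z$ at $x_0$, which also trivializes $K$ there. Reglue $E$ at $x_0$ by $g_\tau=\exp(\tau\phi^{s-2}/z)$. As $g_\tau$ commutes with $\phi$, we obtain a family $(E_\tau,\phi)$ in our stratum, with constant $L$, $Q$, $D$, and equal to $(E,\phi)$ on $X\setminus\{x_0\}$. For small $\tau$ these pairs are general. The spaces $V$ form a vector bundle, so $\psi$, and with it $v_1$, $w_1$ and $a$, extend holomorphically in $\tau$. Let a dot denote $\partial/\partial\tau$. On $X\setminus\{x_0\}$ we have a meromorphic one-form
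\[
\Theta=\frac{w_1\phi\,\dot v_1}{a}.
\]
Near $x_0$ the sections $g_\tau^{-1}v_1$ and $w_1g_\tau$ are regular. Hence, up to regular terms,
\[
\Theta=\frac{w_1\phi^{s-1}v_1}{a}\,\frac{dz}{z}=-\delta(0)\,a\,\frac{dz}{z}.
\]
So $\Theta$ has a non-zero residue at $x_0$. We will contradict the residue theorem by showing that, for general $\tau$, it is regular at each zero $x=x(\tau)$ of $a$.

\emph{Step 3: the zeros of $a$.} Near $x$ trivialize $K$, $L$, $Q$ and choose a basis $e_1,\dots,e_n$ of $E$, independent of $\tau$, with $e_1=v_0$ and $e_s^*=w_0$. If $s=4$, take it adapted to the flag of kernels. Write $v_1=\sum p_ie_i$ and $w_1=\sum q_ie_i^*$, so that $p_s=a$ and $q_1=-a$. For general $\tau$ the orders of the $p_i$ at $x(\tau)$ are locally constant. Thus, unless $p_i$ is identically zero, $\dot p_i/p_i$ has at most a simple pole at $x$, with residue $-\dot x\operatorname{ord}_xp_i$.

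If $s=3$, then $\phi(\ker w_0)\subset LK$, so modulo regular terms
\[
\Theta\equiv(w_1\phi e_3)\,\dot a/a.
\]
If $s=4$, write $\phi e_3\equiv\beta e_2$ modulo $e_1$. Then
\[
\Theta\equiv(w_1\phi e_4)\,\frac{\dot a}{a}+\frac{\beta q_2p_3}{a}\,\frac{\dot p_3}{p_3},
\]
the last term being absent if $p_3=0$. Its coefficient is regular, because $w_1\phi v_1=0$. If $x\in D$, then $\dot x=0$ and $\Theta$ is regular at $x$.

Let $x\notin D$. We may take a Jordan basis, so that $\phi e_i=e_{i-1}$ for $2\leq i\leq s$ and $\phi e_i=0$ otherwise. The left side of \eqref{comm} is divisible by $a$, and its entry $(1,2)$ shows that $a\mid p_2q_2$. If $s=3$, the relation $w_1\phi v_1=0$ says that $p_2=q_2$. So $w_1\phi e_3=q_2$ vanishes at $x$, and $\Theta$ is regular.

If $s=4$, that relation says that $q_2p_3=a(p_2-q_3)$, and so
\[
\Theta\equiv q_3\,\dot a/a+(p_2-q_3)\,\dot p_3/p_3.
\]
The entries $(3,4)$ and $(1,3)$ of \eqref{comm} give $a\mid p_3q_3$ and $p_2q_3\in(a,q_2)$. There are three cases.
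\begin{itemize}
\item If $p_2(x)\neq0$, then $a\mid q_2$. Hence $q_3(x)=0$ and $p_3$ is a unit, so both terms are regular.
\item If $p_2(x)=0\neq q_3(x)$, then $a\mid p_3$ and $q_2p_3/a$ is a unit. Hence $\operatorname{ord}_xp_3=\operatorname{ord}_xa$, and the two residues cancel.
\item If $p_2(x)=q_3(x)=0$, both terms are regular.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{tri}
If $\phi$ has type $(n)$ with $n=3$ or $4$, then $V=H^0(\fn K)$.
\end{corollary}

\begin{proof}
We may assume $m\geq2$, and must show that $\psi$ is strictly triangular. If $\epsilon=0$, the pencil kills $L_1$ and descends to $E/L_1$. There it is strictly triangular: for $n=3$ because nilpotent pencils of size $2$ are, and for $n=4$ by Lemma \ref{ext} and the case $n=3$. The case $\eta=0$ is dual.

If $\epsilon+\eta=3$, then $n=4$ and, at a general point of $X$, every member of the pencil has type $(4)$. The kernels of its powers filter $\Oo_{\PP^1}^4$ with quotients $\Oo(i-\epsilon)$, $0\leq i\leq3$. This gives $6=4\epsilon$, which is absurd (compare \cite{CRT}).

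If $\epsilon=\eta=1$, Proposition \ref{res} gives $A\subset B$. So $n=4$ and $A=B$, and this plane is invariant since $\ell\in B$. A nilpotent pencil on a plane which kills the moving line $v(u)$ is zero. This contradicts $\operatorname{rk}\phi=3$.
\end{proof}

\subsection{Type $(n)$}

The graded pieces of $\fn K$ are the line bundles
\[
\Ll_{ij}=L_iL_j^{-1}K=K^{i-j+1}(D_i+\dots+D_{j-1}),\qquad\chi(\Ll_{ij})=\chi_{ij}.
\]
An ideal $I$ defines a subbundle of $\fn$, which we also call $I$. The quotient $\fn/I$ is the direct sum of $c(I)$ modules over $\fp$. They correspond to the connected components of the graph whose vertices are the $i$ with $(i,i+1)\notin I$, where $i$ and $i+1$ are joined if $(i,i+2)\notin I$. The image of $\phi$ in each summand is non-zero. So \eqref{low} gives
\[
m\geq\chi(I)+c(I),
\]
and \eqref{R} is necessary in every rank.

\begin{lemma}\label{block}
Let $n=4$ and $F=\ker\phi^2$. If \eqref{R} holds, then $\Hom(E/F,FK)=0$.
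\end{lemma}

\begin{proof}
For $i=1,3$ put $\sigma_i=2\gamma-d_i$ and $k_i=\max(0,\lceil\sigma_i/2\rceil)$. We have $\chi_{24}=\chi_{14}+\sigma_1$, $\chi_{13}=\chi_{14}+\sigma_3$ and $\chi_{23}=\chi_{14}+\sigma_1+\sigma_3$. Condition \eqref{R}, for the ideals generated by $(1,4)$, $(2,4)$, $(1,3)$ and $(2,3)$, gives
\[
\chi_{14}\leq0,\qquad 2\chi_{14}+\sigma_i\leq-1,\qquad 4\chi_{14}+2\sigma_1+2\sigma_3\leq-1.
\]
Hence $\chi_{14}+k_1+k_3\leq0$. By duality we may assume $k_1\geq k_3$.

By semicontinuity it suffices to find one pair in the stratum with the required vanishing. Reglue $(\bigoplus L_i,\sum\phi_i)$ by $\exp(\xi\phi)$, for $\xi\in H^1(K^{-1})$. Then $F$ and $G=E/F$ become extensions $F_\xi$ and $G_\xi$ with classes $\xi\phi_1$ and $\xi\phi_3$.

Suppose $k_1=0$. Then $\chi_{14},\chi_{24},\chi_{23}\leq0$ and $\chi_{13}<0$. By Lemma \ref{div}, the only sections of the four graded pieces of $\sHom(G,FK)$ are the multiples of $\phi_2$. For general $\xi$ the section $\phi_2$ does not lift, since $\xi\phi_1\phi_2\neq0$ in $H^1(\Ll_{13})$.

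Suppose $k_1>0$. Choose general effective divisors $S'\leq S$ of degrees $k_3$ and $k_1$. Let $\xi$ be general among the classes of principal parts with simple poles on $S$. Then $F_\xi$ is an extension of $L_1(S)$ by $L_2(-S)$. It is enough to prove $\Hom(G_\xi,NK)=0$ for $N=L_1(S)$ and $N=L_2(-S)$. These $N$ do not depend on $\xi$, so we may specialize $\xi$ to have poles exactly on $S'$. Then $G_\xi$ is an extension of $L_3(S')$ by $L_4(-S')$, and we are left with
\[
\Ll_{14}(S+S'),\quad\Ll_{13}(S-S'),\quad\Ll_{24}(S'-S),\quad\Ll_{23}(-S-S').
\]
Each has Euler characteristic at most $\chi_{14}+k_1+k_3\leq0$. By Lemma \ref{div} none has a section; for the last one we use $S\neq0$.
\end{proof}

\begin{proposition}
If $n=3$ or $4$ and \eqref{R} holds, then $m=1$.
\end{proposition}

\begin{proof}
Let $I$ be the largest ideal annihilated by $H^0(\fn^*)$. By Corollary \ref{tri} and the equality case of \eqref{low},
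\[
m=\chi(I)+h^0((\fn/I)K).
\]
For a section $\psi$ of a quotient of $\fn K$, write its component in $\Ll_{i,i+1}$ as $f_i\phi_i$. The rational function $f_i$ has poles only on $D_i$. Since the $D_i$ are disjoint, an equality $f_i=f_j$ with $i\neq j$ forces both to be constant.

Suppose first that $n=4$ and $I$ is empty. Some $t\in H^0(\fn^*)$ is non-zero on the piece $(1,4)$. For $\psi\in V$, Lemma \ref{petri} with $y=\phi^2$ gives $f_1=f_3$. So $\psi-f_1\phi\in\Hom(E/F,FK)$, which is zero by Lemma \ref{block}.

In the other cases we show that $h^0((\fn/J)K)=1$ for each of the $c(I)$ summands $\fn/J$ of $\fn/I$. This gives $m=\chi(I)+c(I)\leq1$. If $(i,j)$ is maximal outside $J$, then by the choice of $I$ a general $t\in H^0((\fn/J)^*)$ has non-zero restriction $t_{ij}$ to that piece. So $H^1(\Ll_{ij})\neq0$. By Lemma \ref{div}, $h^0(\Ll_{ij})$ is $1$ if $j=i+1$ and $0$ otherwise. This settles the summands of rank one. Two shapes remain; let $\psi\in H^0((\fn/J)K)$.

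If the pairs outside $J$ are $(i,i+1)$, $(i+1,i+2)$ and $(i,i+2)$, Lemma \ref{petri} with $y=\phi$ gives $f_i=f_{i+1}$. Then $\psi-f_i\phi\in H^0(\Ll_{i,i+2})=0$.

Otherwise $n=4$ and $J=\{(1,4)\}$. Apply Lemma \ref{petri} to elementary matrices $y$ in a basis adapted to the flag. The position $(1,3)$ shows that $t'$ annihilates $J$, and the position $(1,2)$ then gives $t'_{13}=f_2t_{13}$. So multiplication by $f_2$ preserves the non-zero finite-dimensional space of all $t_{13}$, and $f_2$ is constant. Subtract $f_2\phi$. Now $\psi$ lies in the direct sum of the two subbundles with pieces $(1,2),(1,3)$ and $(3,4),(2,4)$. Lemma \ref{petri} with $y=\phi$, applied to each of its two components, gives $f_1=f_3=0$. Hence $\psi\in H^0(\Ll_{13}\oplus\Ll_{24})=0$.
\end{proof}

\subsection{Type $(2,2)$}

Put $F=\ker\phi$ and $G=E/F$. By Lemma \ref{ext}, $\phi:G\to FK$ is a general injection of colength $d$. So $F$ and $G$ are each general, hence very stable. Every $\psi\in V$ anticommutes with $\phi$, so it preserves $F$. The fields it induces on $F$ and $G$ are nilpotent, hence zero. Thus $V=\Hom(G,FK)$, and Riemann--Roch gives $m\geq2d-4\gamma$. So $m\geq2$ if $d>2\gamma$.

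Let $d\leq2\gamma$. It suffices to find one injection with $\dim\Hom(G,FK)=1$. Choose line bundles $F_1,F_2$ of total degree $\deg F$ such that $N=F_2F_1^{-1}$ is general of degree $\kappa\in\{0,1\}$. Choose general effective divisors $S_1,S_2$ of total degree $d$ with
\[
\deg S_1\leq\gamma+1-\kappa,\qquad\deg S_2\leq\gamma-1+\kappa,
\]
and put $G_i=F_iK(-S_i)$. Then $h^0(N(S_1))\leq1$, $h^0(\Oo(S_i))=1$ and $h^0(N^{-1}(S_2))=0$, while $H^1(\Oo(S_2))$ and $H^1(N^{-1}(S_2))$ are non-zero. Let $G$ be an extension of $G_2$ by $G_1$ with general class $\xi$. Since $H^1(N^{-1})\to H^1(N^{-1}(S_2))$ is onto, there are an extension $F$ of $F_2$ by $F_1$ and a map $\phi:G\to FK$ inducing the inclusions $G_i\subset F_iK$.

Let $\psi:G\to FK$. Its component $G_1\to F_2K$ is a section of $N(S_1)$ whose product with $\xi$ vanishes in $H^1(\Oo(S_2))$. As $\xi$ is general, this section is zero. After subtracting a multiple of $\phi$, we may then assume that $\psi$ maps into $F_1K$. Its restriction to $G_1$ is a multiple of the inclusion whose product with $\xi$ vanishes in $H^1(N^{-1}(S_2))$, so it is zero too. Hence $\psi\in H^0(N^{-1}(S_2))=0$.

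Together with Theorem \ref{hook}, this proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{hook}}

By Section \ref{cone} we only have to decide when $m=1$. We recall two standard facts on general bundles, with proofs.

\begin{lemma}\label{gen}
Let $F$ have rank $r\geq2$.
\begin{enumerate}
\item If $F$ is general among bundles with a non-zero section, then $h^0(F)=\max(1,\chi(F))$.
\item If $G$ is stable of rank $2$, $F$ is general and $\chi:=\chi(G^*F)\leq0$, then $\Hom(G,F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed bundle $N$, the injections $N\to F$ form an open part of the stack of extensions of coherent sheaves by $N$. This stack is irreducible of dimension $r^2\gamma+\chi(N^*F)$. So the bundles $F$ which contain $N$ have codimension at least $1-\chi(N^*F)$.

For (1), specialize $F$ to the sum of $\Oo(S)$ and of general line bundles of degree at most $\gamma$, where $S$ is general effective of degree $\max(0,\chi(F)+\gamma)$.

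For (2), the case $N=G$ excludes injective maps. Any other non-zero map has as image a line bundle $N=G/N'$, with $\sigma=\deg N-\deg N'\geq1$. Such quotients vary in dimension at most $h^0(NN'^{-1})\leq\sigma$, and $\chi(N^*F)=(\chi-r\sigma)/2\leq-\sigma$. So the bundles $F$ concerned have positive codimension.
\end{proof}

\subsection{Type $(2,1^{n-2})$}

A linear space of maps of rank at most one has a common kernel or a common image. So $V$ is $\Hom(Q,(\ker\phi)K)=H^0(L^{-1}\ker\phi)$ or the analogous space for $E^*$, and it contains both. We have $\chi(L^{-1}\ker\phi)=e/2-\gamma$, and duality changes the sign of $e$. Lemmas \ref{ext} and \ref{gen} give $m=\max(1,|e|/2-\gamma)$. This equals $1$ exactly when $|e|\leq2g$.

\subsection{Type $(3,1^{n-3})$}

Let $n\geq4$ and put $P=\ker\phi$, $H=\ker\phi^2$, $M=P/L$ and $G=H/L$. Then $H/P=LK$ and $E/H=Q=LK^2(-D)$. Let $b=\chi(L^{-1}P)$, and let $b^*$ be the same number for the dual pair, whose invariants are $d$ and $-e$. Riemann--Roch gives
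\begin{gather}
b-b^*=e,\qquad b+b^*=(n-2)(2\gamma-d)-4\gamma,\label{bb}\\
\chi(Q^{-1}PK)=b+(n-2)(d-2\gamma)=-b^*-4\gamma,\notag\\
\chi((E/P)^*PK)=e-4\gamma,\qquad\chi((E/P)^*MK)=e-d.\label{chis}
\end{gather}
Fix $L$. By Lemma \ref{ext}, the extension $E/P$ of $Q$ by $LK$ and the pair $L\subset P$ are general, independently of each other. So $M$ is a general bundle, and so is $P$ if $b>0$. If $d<2\gamma$, then $\deg LK<\deg Q$, so the general extension $E/P$ is stable (see \cite{LN}).

Let $\fn_0$ and $\fn_1$ be the bundles of strictly triangular endomorphisms for the flags $L\subset H$ and $P\subset H$.

\begin{proposition}\label{three}
After passing to the dual pair if necessary, $V=H^0(\fn_0K)$ or $V=H^0(\fn_1K)$.
\end{proposition}

\begin{proof}
Assume $m\geq2$ and use the notation of Section \ref{pencils}. Suppose $\eta=0$. Then $\phi_u$ maps $E$ into $H$, and $H$ into the line $v(u)$. If $\epsilon=0$, this says that $\psi\in H^0(\fn_0K)$. If $\epsilon>0$, the rank-one pencil $\phi_u|_H$ has a moving image. So its kernel is constant, equal to $P$, and $\psi\in H^0(\fn_1K)$. The case $\epsilon=0$ is dual.

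It remains to exclude $\epsilon=\eta=1$. By duality we may assume $e\leq0$. Here $\delta$ does not depend on $u$, and $a=0$ by Proposition \ref{res}. So $\phi\ell=\delta av_0=0$, and $\ell$ lies in $\ker\phi\cap\operatorname{im}\phi=\langle v_0\rangle$. In the same way $\ell\in\langle v_1\rangle$. Thus $\ell=0$, and dually $\ell^*=0$. In particular $v_0$ and $v_1$ are independent sections of $L^{-1}P$. Lemma \ref{gen} gives $b\geq2$, and dually $b^*\geq2$. By \eqref{bb}, $n\geq5$ and $d<2\gamma$. Now \eqref{chis} and Lemma \ref{gen} show that
\[
\Hom(E/P,MK)=0.
\]

We construct a non-zero element of this space. Let $\bar\phi:Q\to GK$ be induced by $\phi$, and put
\[
\tilde\psi=(\psi\bmod L)-\bar\phi\, w_1:E\longrightarrow GK.
\]
Modulo $A$, the map $\phi_u$ kills $\ker w(u)$. So it is the product of a vector with $w(u)$, and this vector is constant because $\phi_u$ and $w(u)$ are both linear in $u$. Hence $\psi\equiv\bar\phi\, w_1$ modulo $A$. Since $A\subset P$, the map $\tilde\psi$ takes values in $MK$, and $\phi\psi$ takes values in $LK^2$.

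As $\phi$ has maximal rank in the pencil, $\psi(P)\subset\operatorname{im}\phi$ generically. Since $(\operatorname{im}\phi)/L$ and $M$ have generically zero intersection, $\tilde\psi(P)=0$. Finally, \eqref{top} gives $\phi\psi+\psi\phi=\delta(v_0w_1+v_1w_0)$. So $\tilde\psi\phi\equiv\delta v_1w_0$ modulo $L$, which is not zero. This is a contradiction.
\end{proof}

We now apply \eqref{low} to the ideals $I_0=Q^{-1}L\subset\fn_0$ and $I_1=Q^{-1}P\subset\fn_1$. We have $I_0K=K^{-1}(D)$ and
\[
(\fn_0/I_0)K=G^*LK\oplus Q^{-1}GK,\qquad(\fn_1/I_1)K=L^{-1}P\oplus\Oo(D).
\]
The resulting lower bounds for $m$ are
\begin{align*}
m_0&=d-3\gamma+h^0(G^*LK)+h^0(Q^{-1}GK),\\
m_1&=-b^*-4\gamma+\max(1,b)+\max(1,d-\gamma).
\end{align*}
The condition $m_1\leq1$ means that
\begin{equation}\label{four}
e\leq4\gamma,\qquad d+e\leq5\gamma+1,\qquad d-b^*\leq5\gamma,\qquad -b^*\leq4\gamma-1.
\end{equation}
By \eqref{bb}, the third inequality is $nd+e\leq(2n+2)\gamma$. Moreover
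\begin{equation}\label{chi0}
m\geq\chi(\fn_0K)=d-7\gamma-b-b^*=(n-1)d-(2n-1)\gamma.
\end{equation}
Using also the dual pair, we see that $m=1$ implies \eqref{B}.

Conversely, assume \eqref{B} from now on. Then $d<3\gamma$. The last inequality of \eqref{four} follows from the third if $d>\gamma$, and from the first and \eqref{bb} if $d\leq\gamma$. So \eqref{four} holds for $(E,\phi)$ and for its dual, and $m_1\leq1$.

\begin{lemma}
We have $m_0\leq1$.
\end{lemma}

\begin{proof}
Consider the sequence $0\to\Oo\to G^*LK\to M^*LK\to0$. As $M$ is general, $h^0(M^*LK)=\max(0,-b-\gamma)$. Take for $G$ any extension of $LK$ by $M$ given by principal parts with simple poles on $D$. Then $LK(-D)$ lifts to $G$, so $L\oplus G\oplus Q$ carries a Higgs field in our stratum. The coboundary $H^0(M^*LK)\to H^1(\Oo)$ is a sum of $d$ maps of rank at most one, indexed by $x\in D$. Each evaluates a section on a vector of the fibre of $M$ at $x$, and multiplies by the class of a simple pole at $x$. For general points and vectors, both the evaluations and the classes are in linear general position, so the sum has rank $\min(h^0(M^*LK),d,g)$. By semicontinuity
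\[
h^0(G^*LK)\leq1+\max(0,-b-\gamma-d'),\qquad d'=\min(d,g).
\]
By duality the same bound, with $b^*$, holds for $h^0(Q^{-1}GK)$. So $m_0$ is at most the largest of
\[
d-3\gamma+2,\qquad d-d'-4\gamma+2-\min(b,b^*),\qquad d-2d'-5\gamma+2-b-b^*.
\]
The first number is at most $1$ since $d<3\gamma$, and the second by \eqref{four} and its dual. If $d\geq g$, the third is $\chi(\fn_0K)$, which is at most $1$ by \eqref{chi0} and \eqref{B}. If $d\leq\gamma$, then $b+b^*\geq-2\gamma$ and the third is at most $2-3\gamma$.
\end{proof}

We show next that $h^0(\fn_0K)=1$. If $H^0(\fn_0^*)$ annihilates $I_0$, then $h^0(\fn_0K)=m_0\leq1$. Otherwise let $\psi\in H^0(\fn_0K)$. Since $[\fn_0,\fn_0]=I_0$ has rank one, Lemma \ref{petri} shows that $\psi$ commutes with every local section $y$ of $\fn_0$ which commutes with $\phi$. Taking for $y$ the maps $Q\to P$ gives $\psi(P)=0$. Dually, $\operatorname{im}\psi\subset\operatorname{im}\phi$ generically. Taking $y=\phi$ then gives $\psi\equiv f\phi$ modulo $I_0K$, for a rational function $f$. As $\phi:H\to LK$ is onto, $f$ is regular, hence constant. Finally $\psi-f\phi\in H^0(K^{-1}(D))=0$, by Lemma \ref{div}.

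It remains to show that $h^0(\fn_1K)=1$. If $H^0(\fn_1^*)$ annihilates $I_1$, then $h^0(\fn_1K)=m_1\leq1$. Otherwise let $\psi\in H^0(\fn_1K)$, and write the map $Q\to(H/P)K$ which it induces as $f$ times the one induced by $\phi$. Lemma \ref{petri}, with $y$ running over the maps $E/P\to P$, gives $t'|_{I_1}=f\,t|_{I_1}$. So multiplication by $f$ preserves a non-zero finite-dimensional space, and $f$ is constant. Subtracting $f\phi$, we may assume that $\psi\in\Hom(E/P,PK)$.

If $b\leq1$, then $h^0(L^{-1}P)=1$. So $\psi(H)\subset LK$ and $\psi\in H^0(\fn_0K)=\CC\phi$. If $b\geq2$, then $m_1\leq1$ forces $\chi(Q^{-1}PK)<0$, and hence $d<2\gamma$. Then $E/P$ is stable and $P$ is general, so $\psi=0$ by \eqref{chis} and Lemma \ref{gen}.

Condition \eqref{B} is invariant under duality, so Proposition \ref{three} now gives $m=1$. \qed

\section{Examples}

\subsection{Rank $4$, arbitrary genus}
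There are $14$ ideals. Condition \eqref{R} reduces to the following inequalities and those obtained by exchanging $d_1$ and $d_3$:
\begin{align*}
3d_1+4d_2+3d_3&\leq14\gamma+1,& 2d_1+4d_2+3d_3&\leq13\gamma,\\
3d_1+3d_2+3d_3&\leq13\gamma,& 2d_1+4d_2+2d_3&\leq12\gamma-1,\\
2d_1+3d_2+3d_3&\leq12\gamma-1,& 2d_1+3d_2+2d_3&\leq11\gamma-2,\\
d_1+2d_2+3d_3&\leq9\gamma.
\end{align*}

\subsection{Genus $2$, rank $3$}
For $\lambda=0$ we get $\Ww=\Aa_0\cup\Rr_{0,0}\cup\Rr_{1,1}$, with $1+81+1=83$ irreducible components. For $\lambda=1$ there are four, namely $\Aa_2$, $\Aa_{-4}$, $\Rr_{1,0}$ and $\Rr_{0,2}$.

\subsection{Genus $2$, rank $4$}
For $\lambda=1$ the wobbly locus has the $11$ components
\begin{gather*}
\Aa_2,\quad\Cc_1,\quad\Bb_{0,2},\quad\Bb_{1,-2},\quad\Bb_{2,2},\\
\Rr_{1,0,0},\quad\Rr_{0,0,3},\quad\Rr_{2,0,1},\quad\Rr_{0,1,1},\quad\Rr_{1,1,2},\quad\Rr_{1,2,0}.
\end{gather*}
For $\lambda=0$ the families $\Aa$, $\Bb$, $\Cc$, $\Rr$ contribute $1+4+17+276=298$ components. For $\lambda=2$ they contribute $2+3+17+19=41$.

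\end{document}
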